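\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{hyp}[thm]{HYPOTHESIS}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\newcommand{\e}{{\epsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mW}{{\mathbb W}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\wmW}{\widehat{\mW}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fM}{{\mathfrak M}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hurder and Rechtman that a generic Kuperberg plug lies at the boundary of chaos. Every Kuperberg plug, generic or not, is the member $\mK_0$ of a smooth family of plugs $\mK_\e$ such that:
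(1) For $\e<0$, there are exactly two periodic orbits, they bound an invariant cylinder, all orbits outside the cylinder are wandering, and the topological entropy is zero;
(2) For $\e>0$, the topological entropy is positive, and the number of periodic orbits grows exponentially with the period.
We also show that for these deformations the wandering statement does not extend to the interior of the cylinder.
\end{abstract}

\title{Unfolding the Kuperberg plug at the boundary of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{sec-intro}

In this paper, we give a new proof of the theorem of Hurder and Rechtman \cite{HR2018} that an aperiodic Kuperberg flow can be smoothly deformed, in one direction to flows with simple dynamics, and in the other to flows with positive topological entropy.

K.~Kuperberg \cite{Kuperberg1994} obtained her smooth counterexample to the Seifert conjecture by inserting two pieces of a modified Wilson plug into that same plug. The insertion satisfies a \emph{Radius Inequality}, which rules out periodic orbits. The construction was developed further by Ghys \cite{Ghys1995} and by G.~and K.~Kuperberg \cite{Kuperbergs1996}, and the monograph \cite{HR2016} studies the class of \emph{generic} Kuperberg plugs. The deformations of \cite{HR2018} make the Radius Inequality strict for $\e<0$, and violate it for $\e>0$.

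We prove the following two results. For a generic plug $\mK$ they give Theorems~1.1 and 1.2 of \cite{HR2018}, with one phrase made precise as explained below.

\begin{thm}\label{thm-main1}
Let $\mK$ be a Kuperberg plug. There is a $C^\infty$ family of plugs $\mK_\e$, $\e\in(-1,1)$, with $\mK_0=\mK$, such that for each $\e<0$:
\begin{enumerate}
\item There are exactly two periodic orbits. They bound an embedded invariant cylinder, and each orbit in its interior runs from one of them to the other;
\item Every orbit outside the cylinder is wandering;
\item The topological entropy is zero.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-main2}
The family in Theorem~\ref{thm-main1} can be chosen so that, for each $\e>0$, the flow in $\mK_\e$ has infinitely many disjoint compact invariant sets. On each of them the topological entropy is positive, the periodic orbits are dense, and their number grows exponentially with the period.
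\end{thm}

In \cite[Theorem~1.1]{HR2018}, the description of the two periodic orbits and their cylinder is followed by the assertion that every other orbit is wandering. We prove this for the orbits outside the cylinder. The stronger reading, which includes the orbits inside the cylinder and is stated as \cite[Corollary~5.5]{HR2018}, is false for the flows in question. Proposition~\ref{prop-sharp} finds a non-wandering orbit in the interior of the cylinder for \emph{every} small deformation of the insertion that makes the Radius Inequality strict. This includes the families of \cite{HR2018} for small $\e<0$. We do not know whether a deformation of some entirely different kind could satisfy the stronger reading.

The proof in \cite{HR2018} follows orbits one transition at a time, using the level function and results from \cite{HR2016}. It then obtains horseshoes from a pseudogroup and the geometry of invariant surfaces called propellers. We replace these tools by a single partially defined map $E$ of the Wilson plug, which stretches each short orbit arc in the inserted region to a full orbit. Forward iteration of $E$ turns Wilson orbits into Kuperberg orbits, and yields the cylinder. Backward iteration yields a first integral and a Lyapunov function. For $\e>0$, a periodic orbit with a prescribed itinerary is then the solution of a system of equations, which is solved by checking signs on the faces of a box. The horseshoes obtained are topological. We do not claim that their coding is injective, and the theorems do not require it.

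Several of the ideas used here come from earlier work. The deformation by a radial shift combined with a vertical offset, and the use of the offset to keep an orbit from being captured too early, are due to Hurder and Rechtman \cite[Section~9]{HR2018}. The induction on the radius in Lemma~\ref{lem-escape} is Kuperberg's, as is Corollary~\ref{cor-plug}. The backward iterates of $E$ are a geometric form of the stack in \cite[Section~5]{Kuperbergs1996}. Explicit integration of the Wilson flow was used by Ingebretson \cite{Ingebretson2018}. Coding orbits by their winding near a degenerate periodic orbit is familiar from the Sitnikov problem \cite{Moser1973}. For earlier uses of the Poincar\'e--Miranda theorem to find periodic points, see \cite{GasullManosa2018,PiredduZanolin2007}.

Section~\ref{sec-plugs} recalls the construction of the plug and defines the deformation. Section~\ref{sec-unfolding} introduces the map $E$, and Sections~\ref{sec-negative} and \ref{sec-positive} treat the two signs of the parameter. Beyond the construction itself, no result about Kuperberg flows is assumed.

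\section{Construction of the family of plugs}\label{sec-plugs}

In this section, we list the features of Kuperberg's construction that will be used, and deform it with two parameters. Illustrations can be found in \cite[Section~2]{HR2018}.

\subsection{Plugs}

Let $B$ be a compact surface with boundary. A non-singular vector field on $B\times[-2,2]$ defines a \emph{plug} if:
\begin{itemize}
\item[(P1)] it is vertical near the boundary;
\item[(P2)] an orbit that enters at $(x,-2)$ can exit only at $(x,2)$;
\item[(P3)] some orbit enters and never exits;
\item[(P4)] $B\times[-2,2]$ embeds in $\mR^3$ preserving the vertical direction.
\end{itemize}
Let $\Phi_t$ be the local flow. A point is \emph{wandering} if it has a neighborhood $V$ with $\Phi_t(V)\cap V=\emptyset$ for all large $t$. The entropy of the plug is that of $\Phi_t$ on the compact set of points whose orbits are defined for all time.

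\subsection{The Wilson flow}

Let $A=[1,3]\times\mS^1$ and $\mW=A\times[-2,2]$, with coordinates $(r,\theta,z)$, called the radius, angle and height. The Wilson vector field is
$$\cW=f(r,z)\,\partial_\theta+g(r,z)\,\partial_z ,$$
where $f$ and $g$ are smooth. The function $g\geq0$ is even in $z$, is constant near $\partial\mW$, and vanishes exactly at $(2,\pm1)$. The function $f$ is odd in $z$, vanishes near $\partial\mW$, is non-negative for $z\leq0$, and equals $1$ near $(2,-1)$.

The Wilson flow preserves $r$. It increases $z$, except on the two periodic orbits $\cO_i=\{r=2,\ z=(-1)^i\}$. These bound the \emph{Reeb cylinder} $\cR=\{r=2,\ |z|\leq1\}$, whose interior orbits run from $\cO_1$ to $\cO_2$. On $\mW\setminus\cR$, define
$$
w(r,z)=\int_{-2}^{-|z|}\frac{f(r,\zeta)}{g(r,\zeta)}\,d\zeta ,\qquad U(r,\theta,z)=(r,\ \theta+w(r,z),\ z).
$$
Since $f/g$ is odd in $z$, the function $w$ is smooth and $\partial_zw=f/g$. Thus $U$ is a diffeomorphism of $\mW\setminus\cR$ which is the identity near $\partial\mW$ and carries $\partial_z$ to $\cW/g$. That is, it takes vertical segments to Wilson orbits. As $g(2,\zeta)=O(|\zeta+1|)$, the integral for $w(2,-1)$ diverges. Fatou's lemma then gives
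\begin{equation}\label{eq-twist}
w(r,z)\geq w(r,-1)\longrightarrow+\infty\quad\text{as }r\to2,\qquad\text{for }-1\leq z\leq0 .
\end{equation}

\subsection{Insertions}\label{subsec-insertions}

Let $L\subset A\cap\{r>1\}$ be the union of two disjoint closed disks, each bounded by an arc of $\{r=3\}$ and an arc through the interior of $A$. Let $\alpha'$ be the union of the latter two arcs, and set $D=L\times[-2,2]$. An \emph{insertion} is a smooth embedding $\sigma\colon D\to\mW$, whose image $\cD$ is disjoint from $D$, such that:
\begin{itemize}
\item[(K1)] $\sigma$ maps $\alpha'\times[-2,2]$ into $\{r=1\}$, preserving the height;
\item[(K2)] $\sigma$ maps each upward segment $\{x\}\times[-2,2]$ onto a positively oriented arc of a Wilson orbit.
\end{itemize}
The arcs in (K2) are called \emph{inserted arcs}. They begin on the face $\cL=\sigma(L\times\{-2\})$, which is transverse to $\cW$. Define
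$$R(q)=r(\sigma^{-1}(q)),\qquad q\in\cD .$$
Both $r$ and $R$ are constant on inserted arcs. By (K1), the set $\cD^\circ=\sigma(D\setminus\partial\mW)$ is open in $\mW$, so $\wmW=\mW\setminus\cD^\circ$ is compact.

Let $\tau\colon\mW\to\mK$ be the quotient map that identifies each $p\in D$ with $\sigma(p)$. It is bijective on $\mW\setminus\cD$, and on $\wmW$ it identifies only the pairs $p$, $\sigma(p)$ with $p\in D\cap\partial\mW$. By construction \cite{Ghys1995,HR2018,Kuperberg1994}, $\mK$ is a manifold, $\tau$ is an immersion, and $\mK$ carries a smooth vector field $\cK$ such that
\begin{equation}\label{eq-field}
d\tau(\cW)\text{ is a positive multiple of }\cK\text{ at each point of }\wmW .
\end{equation}
A compact orbit arc of $\cK$ is thus a finite union of images of Wilson arcs in $\wmW$. The entry and exit points of $\mK$ are the facing points $\tau(x,-2)$ and $\tau(x,2)$, for $x\in A\setminus L$.

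In a \emph{Kuperberg plug}, the insertion is arranged so that (P1) and (P4) hold, and:
\begin{itemize}
\item[(K3)] $\cO_i$ meets $\cL$ in a single point $o_i$, which is interior to $\cL$, for $i=1,2$;
\item[(K4)] \emph{Radius Inequality}: $R\geq r$ on $\cL$, with equality exactly at $o_1$ and $o_2$.
\end{itemize}
The generic plugs of \cite{HR2016} satisfy further non-degeneracy conditions, which we do not use.

\subsection{The deformed insertions}\label{subsec-deformation}

Fix a Kuperberg plug. Since $\cW=\pm\partial_\theta$ along $\cO_i$, the functions $(r,z)$ are coordinates on $\cL$ near $o_1$ and near $o_2$. Choose a smooth function $\chi\colon\cL\to[0,1]$ that is supported in these two charts, away from $\partial\cL$, and equals $1$ near $o_1$ and $o_2$. For a small $a>0$ and $|\eta|,|s|\leq a$, the formula
$$h(r,z)=(r+\eta\chi,\ z+s\chi)$$
defines a diffeomorphism of $\cL$. Transport $h$ to $L$ by means of $x\mapsto\sigma(x,-2)$, and extend it by the identity to $A$. Let $\tilde h\colon\mW\to\mW$ be the product of this map with the identity of $[-2,2]$.

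Then $\sigma^{\eta,s}=\sigma\circ\tilde h$ is an insertion with the same sets $\cD$ and $\cL$ as $\sigma$. Its function $R^{\eta,s}$ satisfies
\begin{equation}\label{eq-deformed}
R^{\eta,s}\circ h=R,\qquad\text{and so}\qquad (R^{\eta,s}-r)\circ h=(R-r)-\eta\chi\quad\text{on }\cL .
\end{equation}

As $\tilde h$ is the identity on $\cD$, it induces a diffeomorphism from the quotient by $\sigma^{\eta,s}$ onto $\mK$. Under this identification, the deformation amounts to replacing $\cW$ by $\tilde h_*\cW$, and these two fields differ only on a compact subset of the interior of $D$. We thus obtain a smooth family of vector fields on the fixed manifold $\mK$, all equal to $\cK$ near the boundary. In particular, (P1) and (P4) persist.

\section{The unfolding map}\label{sec-unfolding}

In this section, $\sigma$ is an arbitrary insertion. Define the \emph{unfolding map}
$$E=U\circ\sigma^{-1}\colon\ \cD\setminus\sigma(D\cap\cR)\longrightarrow\mW .$$
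It is defined wherever $R\neq2$. The following properties are immediate:
\begin{itemize}
\item[(E1)] $E$ is an embedding that carries $\cW$ to a positive multiple of $\cW$, and $r\circ E=R$;
\item[(E2)] $E=\sigma^{-1}$ near $\cD\setminus\cD^\circ$;
\item[(E3)] the image $U(D\setminus\cR)$ of $E$ is a union of Wilson orbits, and is disjoint from $\cR$.
\end{itemize}

\subsection{Forward iterates}

Let $\cV$ be the set of $q\in\mW$ such that, for some $m\geq0$, the point $E^m(q)$ is defined and lies outside $\cD$. This $m$ is unique, and we set
$$\iota(q)=\tau(E^m(q)).$$

\begin{lemma}\label{lem-lift}
The set $\cV$ is open and contains $\wmW$, where $\iota=\tau$. The map $\iota\colon\cV\to\mK$ is a smooth immersion, and $d\iota(\cW)$ is a positive multiple of $\cK$. In particular, $\iota$ maps Wilson arcs contained in $\cV$ onto orbit arcs of $\cK$.
\end{lemma}

\proof
Let $q\in\wmW$. By (E2), the points of $\cD$ close to $q$, if there are any, are sent by $E=\sigma^{-1}$ into $D$, which is disjoint from $\cD$. Since $\tau\circ\sigma^{-1}=\tau$, the map $\iota$ is defined and equals $\tau$ near $q$, and \eqref{eq-field} applies. If instead $q\in\cV\cap\cD^\circ$, then $E$ is defined on a neighborhood of $q$, and $\iota=\iota\circ E$ there. The claims at $q$ follow from (E1) by induction on $m$.
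\endproof

\begin{lemma}\label{lem-escape}
Let $c\geq2$, and suppose that $R>r$ on $\cD\cap\{r>c\}$. Then every $q\in\cD$ with $R(q)>c$ lies in $\cV$, and $\iota(q)=\tau(p)$ for a point $p\notin\cD$ with $r(p)>c$.
\end{lemma}

\proof
On the compact set $\cD\cap\{r\geq R(q)\}$, the map $E$ is defined and raises the radius by at least some $\Delta>0$. The point $E(q)$ has radius $R(q)$, and all radii are at most $3$. So its iterates must leave $\cD$, and they do so at a radius at least $R(q)$.
\endproof

\subsection{Backward iterates}

Given $p\in\mW$, apply $E^{-1}$ as many times as possible. We say that $p$ is \emph{rooted} if this process stops at a point outside $\cR$. By (E3), that point is $U(x,z)$ with $x\in A\setminus L$ and $(x,z)\notin\cR$. We then set
$$b(p)=x,\qquad H(p)=z .$$

\begin{lemma}\label{lem-root}
The image $\cG\subset\mK$ of the rooted points of $\wmW$ is open, and is a union of orbits. The functions $b$ and $H$ descend to $\cG$, and $H$ is continuous. Along each orbit in $\cG$, the function $b$ is constant and $H$ is strictly increasing.
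\end{lemma}

\proof
We first prove the corresponding statements in $\mW$. By (E1) and (E3), the map $E^{-1}$ is defined on whole Wilson orbits, and embeds each of them in a Wilson orbit, preserving orientation. So if one point of a Wilson orbit is rooted, then all are, and their processes stop on one orbit, in the same order. Thus $b$ is constant and $H$ is strictly increasing along it.

We show by induction on the number of steps that all points near a rooted point $p=U(x,z)$ are rooted, and that $H$ is continuous at $p$.
\begin{itemize}
\item If $x\notin L$, then $H$ is the height near $p$. This applies to all points near $\{r=1\}$.
\item If $x\in L\setminus\alpha'$, then $E^{-1}$ is defined near $p$, and $H=H\circ E^{-1}$.
\item If $x\in\alpha'$, then $E^{-1}(p)\in\{r=1\}$ by (K1). So for $p'$ near $p$, the value $H(p')$ is the height of $E^{-1}(p')$ when this is defined, and the height of $p'$ otherwise. The two formulas agree on $U(\alpha'\times[-2,2]\setminus\cR)$, again by (K1).
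\end{itemize}

Finally, $\tau\colon\wmW\to\mK$ is a quotient map, and by (E2) the pairs that it identifies have the form $p$, $E^{-1}(p)$. Such points are rooted together, with the same values of $b$ and $H$. So all the statements pass to $\mK$.
\endproof

\begin{cor}\label{cor-plug}
The flow of $\cK$ satisfies {\rm (P2)} and {\rm (P3)}.
\end{cor}

\proof
For $x\in A\setminus L$, the points $\tau(x,\pm2)$ lie in $\cG$ and have $(b,H)=(x,\pm2)$. Since $b$ is constant on orbits, (P2) holds. Now take such an $x$ with $r(x)=2$. Along the orbit of $\tau(x,-2)$ we have $(x,H)\notin\cR$, so $H<-1$ by continuity. This orbit never exits.
\endproof

In particular, each insertion $\sigma^{\eta,s}$ defines a plug.

\section{Dynamics for $\e<0$}\label{sec-negative}

We now consider insertions that satisfy the strict inequality $R>r$ on all of $\cD$. By (K4) and \eqref{eq-deformed}, this holds for $\sigma^{\eta,s}$ whenever $\eta<0$.

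\subsection{The invariant cylinder}

\begin{thm}\label{thm-negative}
If $R>r$ on $\cD$, then conclusions {\rm (1)} to {\rm (3)} of Theorem~\ref{thm-main1} hold, with the cylinder $\fM=\iota(\cR)$.
\end{thm}

\proof
Lemma~\ref{lem-escape} with $c=2$ gives $\cR\subset\cV$. The map $E^{-1}$ lowers the radius by at least $\min(R-r)>0$, so the backward process stops for every point.

Each point of $\mK$ is $\tau(p)$ for a unique $p\notin\cD$. For $q\in\cR$, the equality $\tau(p)=\iota(q)$ means that $p=E^m(q)$ for some $m$. By (E3), this says exactly that the backward process of $p$ stops at $q$. Hence $\iota$ is injective on $\cR$, and
$$\mK\setminus\fM=\cG .$$
By Lemma~\ref{lem-lift}, $\iota$ is a diffeomorphism from $\cR$ onto $\fM$ that takes oriented orbits to oriented orbits. So $\fM$ is an invariant cylinder bounded by the periodic orbits $\iota(\cO_1)$ and $\iota(\cO_2)$, and its interior orbits run from the first to the second.

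Exit points are clearly wandering. For any other $y\in\cG$, choose a small $t_0>0$. Since $H(\Phi_{t_0}(y))>H(y)$, there is a neighborhood $V\subset\cG$ of $y$ with $\inf H(\Phi_{t_0}(V))>\sup H(V)$. Then $\Phi_t(V)\cap V=\emptyset$ for all $t\geq t_0$, so $y$ is wandering.

Thus the only recurrent orbits are the two periodic ones. By Poincar\'e recurrence they carry every invariant probability measure, so every such measure has entropy zero. The topological entropy is the supremum of these entropies, by the variational principle \cite{Walters1982}.
\endproof

\subsection{Non-wandering points in the cylinder}

The next result is not used in the proofs of the main theorems. It shows that the interior of $\fM$ must be excluded from the wandering statement, because a single orbit can pass close to $\fM$ twice.

\begin{prop}\label{prop-sharp}
Suppose that an insertion satisfies $R>r$ on $\cD$, and is sufficiently $C^1$-close to the insertion of a Kuperberg plug. Then the interior of $\fM$ contains a non-wandering point.
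\end{prop}

\proof
Use the coordinates $(r,z)$ on $\cL$ near $o_1$, and let $P$ be the first return map of the Wilson flow to $\cL$. It preserves $r$, and raises $z$ away from $\cO_1$. For the Kuperberg insertion, both $R-r$ and $R\circ P-r$ are non-negative and vanish only at $o_1$. By the implicit function theorem, in a small rectangle about $o_1$ we have
\begin{equation}\label{eq-graphs}
\{R>2\}=\{r>\rho_0(z)\},\qquad\{R\circ P>2\}=\{r>\rho_1(z)\},
\end{equation}
where $\rho_0$ and $\rho_1$ have strict maxima at $z=-1$.

From now on, all notation refers to the nearby insertion. Then \eqref{eq-graphs} still holds, $\rho_0,\rho_1<2$, and the maxima are attained only close to $z=-1$. There $P$ carries the graph of $\rho_1$ to that of $\rho_0$, preserving $r$ and raising $z$. So the two functions have the same maximum, and the highest maximum point of $\rho_0$ is not a maximum point of $\rho_1$. Thus $\rho_0>\rho_1$ at that point, while $\rho_0\leq\rho_1$ at any maximum point of $\rho_1$. Hence there are heights $z_n\to z_*$ with
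$$\rho_0(z_n)>\rho_1(z_n),\qquad\rho_0(z_*)=\rho_1(z_*).$$

For $q=\sigma(x,-2)$ with $R(q)>2$, set $Y(q)=E(\sigma(x,0))$. This point has radius $R(q)$, angle $\theta(x)+w(R(q),0)$ and height $0$. Fix $n$, take $q=(r,z_n)$, and let $r$ decrease to $\rho_0(z_n)$. The angle of $Y(q)$ tends to infinity by \eqref{eq-twist}, while the angle of $Y(P(q))$ converges. So there is $q_n=(r_n,z_n)$, with $0<r_n-\rho_0(z_n)<1/n$, for which these angles agree modulo $2\pi$. Both $R(q_n)$ and $R(P(q_n))$ tend to $2$. Along a subsequence, $Y(q_n)$ and $Y(P(q_n))$ therefore converge to the same point $y\in\cR\cap\{z=0\}$.

The inserted arcs that begin at $q_n$ and $P(q_n)$ lie in $\cV$ by Lemma~\ref{lem-escape}, and the Wilson arc between them lies in $\wmW$. By Lemma~\ref{lem-lift} and the identity $\iota=\iota\circ E$, an orbit arc of $\cK$ runs from $\iota(Y(q_n))$ to $\iota(Y(P(q_n)))$. It contains the image of that intermediate Wilson arc, so its duration is bounded away from zero. Both of its ends tend to $\iota(y)$, which is therefore non-wandering.
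\endproof

\section{Horseshoes and entropy for $\e>0$}\label{sec-positive}

In this section, we give a condition on an insertion that produces horseshoes, and then verify it for $\sigma^{\eta,s}$ when $\eta>0$ is small compared to $s>0$.

\subsection{The crossing hypothesis}

\begin{hyp}\label{hyp-crossing}
There are a number $c>2$ and a set $N\subset\cL\cap\{-1<z<0\}$, which is an open rectangle in the coordinates $(r,z)$, such that:
\begin{itemize}
\item[(H1)] each Wilson orbit meets $N$ at most once;
\item[(H2)] $R>r$ on $\cL\cap\{r\geq c\}$;
\item[(H3)] $R>c$ on $(\cL\setminus N)\cap\{r\geq2,\ z\leq0\}$;
\item[(H4)] $R-2$ takes both signs on the segment $N\cap\{r=2\}$.
\end{itemize}
\end{hyp}

We assume this until Section~\ref{subsec-family}. By (H4), for some $0<\delta\leq c-2$ there is a rectangle $Q=[2,2+\delta]\times I\subset N$ with
\begin{equation}\label{eq-sides}
R<2\ \text{ on one horizontal side of }Q,\qquad R>2+\delta\ \text{ on the other.}
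\end{equation}
Let $\vartheta(q)$ and $\Theta(q)$ be continuous real-valued lifts of the angles of $q$ and of $\sigma^{-1}(q)$, for $q\in Q$. For $q,q'\in Q$ with $r(q')>2$, and $k\in\mZ$, write $q\xrightarrow{k}q'$ if
\begin{equation}\label{eq-step}
R(q)=r(q')\qquad\text{and}\qquad\Theta(q)+w(q')-\vartheta(q')=2\pi k .
\end{equation}
By the definition of $U$, these equations hold for some $k$ exactly when $q'$ lies on the Wilson orbit that starts at $\sigma^{-1}(q)$. So $q'$ determines $q$, and by (H1), $q$ determines $q'$ and $k$.

\begin{lemma}\label{lem-return}
Let $q\xrightarrow{k}q'$, and let $J$ be the Wilson arc from $\sigma^{-1}(q)$ to $q'$. Then $J\subset\cV$, and $\iota(J)$ is an orbit arc from $\tau(q)$ to $\tau(q')$. No interior point of $J$ is mapped into $\tau(\cL\cap\{R\leq c\})$.
\end{lemma}

\proof
The arc $J$ lies in $\{r>2,\ z<0\}$. Its endpoints lie in $\wmW$, where $\iota=\tau$. A point $p\neq q'$ of $J\cap\cD$ lies on an inserted arc that begins at a point of $J\cap\cL$ preceding $q'$. That point is not in $N$, by (H1), so $R(p)>c$ by (H3). By (H2) and Lemma~\ref{lem-escape}, we have $p\in\cV$, and the representative of $\iota(p)$ in $\mW\setminus\cD$ has radius greater than $c$. Thus $J\subset\cV$, and Lemma~\ref{lem-lift} applies.

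The points of $\tau(\cL\cap\{R\leq c\})$ are represented in $\mW\setminus\cD$ by points of height $-2$ and radius at most $c$. We have just excluded this for the interior points of $J$ in $\cD$. The other interior points represent their own images, and have height greater than $-2$.
\endproof

\subsection{Periodic itineraries}

We use the Poincar\'e--Miranda theorem \cite{Miranda1940}, a form of Brouwer's fixed point theorem. It states that $d$ continuous real functions on a $d$-dimensional box have a common zero, provided that for each $j$, the $j$-th function is positive on one face of the $j$-th pair of opposite faces and negative on the other.

Set $M=\max_Q|\Theta|+\max_Q|\vartheta|$. Choose $k_0$ such that $w+M<2\pi k_0$ on the side $r=2+\delta$ of $Q$. Let $S$ be a finite set of at least two integers, all at least $k_0$. By \eqref{eq-twist}, there is $0<\delta_S<\delta$ such that $w-M>2\pi\max S$ on the side $r=2+\delta_S$ of the rectangle
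$$Q_S=[2+\delta_S,\ 2+\delta]\times I .$$

\begin{prop}\label{prop-periodic}
For every $n\geq1$ and every sequence $(k_j)_{j\in\mZ/n}$ in $S$, there are points $(q_j)_{j\in\mZ/n}$ in $Q_S$ with $q_{j-1}\xrightarrow{k_j}q_j$ for all $j$.
\end{prop}

\proof
On the box $Q_S^n$, with coordinates $q_j=(r_j,z_j)$, consider the $2n$ functions
$$F_j=R(q_j)-r_{j+1},\qquad G_j=\Theta(q_{j-1})+w(q_j)-\vartheta(q_j)-2\pi k_j .$$
By \eqref{eq-sides}, $F_j$ has opposite signs on the two faces where $z_j$ is an endpoint of $I$. By the choice of $\delta_S$ and $k_0$, the function $G_j$ is positive on the face $r_j=2+\delta_S$ and negative on the face $r_j=2+\delta$. A common zero is the required solution of \eqref{eq-step}.
\endproof

\subsection{Topological entropy}

\begin{thm}\label{thm-positive}
Under Hypothesis~\ref{hyp-crossing}, the flow of $\cK$ has invariant sets as described in Theorem~\ref{thm-main2}.
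\end{thm}

\proof
The pairs $(q,q')\in Q_S\times Q_S$ with $q\xrightarrow{k}q'$ for some $k\in S$ form a compact set, and each member of a pair determines the other. So they form the graph of a homeomorphism $\vp$ between compact subsets of $Q_S$. By \eqref{eq-step}, $k$ is a continuous function of $q$.

Let $\Sigma_S$ be the closure of the set of periodic points of $\vp$. Recording $k$ along orbits gives a continuous map $\Sigma_S\to S^{\mZ}$ that intertwines $\vp$ with the shift. Its image is closed, and contains all periodic sequences by Proposition~\ref{prop-periodic}. So the map is onto, and
$$h_{top}(\vp|\Sigma_S)\geq\log|S| .$$

On $\Sigma_S$ we have $R=r\circ\vp\leq c$. By Lemma~\ref{lem-return}, $\tau$ conjugates $\vp$ to the first return map of the flow to $\tau(\Sigma_S)$. The return time $T>0$ is continuous, since it is the integral along $J$ of the positive factor in Lemma~\ref{lem-lift}. Thus the orbits through $\tau(\Sigma_S)$ form a compact invariant set $\Lambda_S$, on which the flow is the suspension of $\vp$ with roof function $T$.

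By Abramov's formula \cite{Abramov1959}, the suspension of a $\vp$-invariant probability measure $\mu$ has entropy $h_\mu(\vp)/\int T\,d\mu$. The variational principle then gives
$$h_{top}(\Phi_t|\Lambda_S)\ \geq\ \frac{\log|S|}{\max T}\ >\ 0 .$$
Periodic orbits are dense in $\Lambda_S$ by its definition. Proposition~\ref{prop-periodic} gives $|S|^n$ fixed points of $\vp^n$, and hence at least $|S|^n/n$ periodic orbits of period at most $n\max T$.

Finally, disjoint sets $S$ give disjoint sets $\Sigma_S$, because $q$ determines $k$. By Lemma~\ref{lem-return}, $\Lambda_S$ meets $\tau(\cL\cap\{R\leq c\})$ exactly in $\tau(\Sigma_S)$. So the corresponding sets $\Lambda_S$ are disjoint as well.
\endproof

\subsection{Choice of the smooth family}\label{subsec-family}

We return to the Kuperberg insertion $\sigma$ and its deformations $\sigma^{\eta,s}$, decreasing $a$ if necessary.

\begin{prop}\label{prop-offset}
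Let $0<s_0<a$. Then $\sigma^{\eta,s}$ satisfies Hypothesis~\ref{hyp-crossing} whenever $\eta>0$ and $(\eta,s)$ is sufficiently close to $(0,s_0)$.
\end{prop}

\proof
Let $v\in\cL$ be the point with coordinates $(2,-1+s_0)$ in the chart at $o_1$. The Wilson flow is transverse to $\cL$, never lowers the height, and has $g(v)>0$. So an orbit leaving $\cL$ near $v$ gains a definite height before it can return to $\cL$. Thus a small rectangle $N\subset\{-1<z<0\}$ about $v$ satisfies (H1).

By (K4) and \eqref{eq-deformed}, we have $R^{0,s_0}>r$ on $\cL$ except at two points of radius $2$. One is $v$, and the other has positive height. In particular, $R^{0,s_0}>2$ on the compact set in (H3). Hence (H2) and (H3) hold for $R^{0,s_0}$ and some $c>2$. Also, $R^{0,s_0}(v')>2$ at a chosen point $v'\neq v$ of $N\cap\{r=2\}$. These are strict inequalities on fixed compact sets, so they persist for $(\eta,s)$ near $(0,s_0)$.

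It remains to find a point of $N\cap\{r=2\}$ where $R^{\eta,s}<2$. The smooth function $R-r$ has a minimum at $o_1=(2,-1)$. So for small $\eta>0$, \eqref{eq-deformed} gives
$$R^{\eta,s}(2,-1+s)=R(2-\eta,-1)=2-\eta+O(\eta^2)<2 ,$$
and this point lies in $N$ for $s$ near $s_0$.
\endproof

We can now complete the proofs of Theorems~\ref{thm-main1} and \ref{thm-main2}. By Proposition~\ref{prop-offset}, the segment $\{0\}\times(0,a)$ has an open neighborhood in the $(\eta,s)$-plane in which Hypothesis~\ref{hyp-crossing} holds whenever $\eta>0$. Choose a smooth odd function $\eta\colon(-a,a)\to(-a,a)$ that is positive on $(0,a)$, and whose graph over $(0,a)$ lies in this neighborhood. To construct it, sum a locally finite family of bump functions on $(0,a)$, with positive coefficients so small that the graph has this property and the sum is flat at $0$.

For $\e\in(-1,1)$, let $\mK_\e$ be defined by the insertion $\sigma^{\eta(a\e),\,a\e}$. By Section~\ref{subsec-deformation} and Corollary~\ref{cor-plug}, this is a smooth family of plugs with $\mK_0=\mK$. Theorem~\ref{thm-negative} applies for $\e<0$, and Theorem~\ref{thm-positive} applies for $\e>0$. \qed

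\end{document}
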